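# Query and Round Complexity of Reconstructing High-Rank Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An additive query to a hidden weighted hypergraph returns the total weight of the edges inside a chosen vertex set. The number of queries needed for reconstruction is known for constant rank. For $s$ edges of size at most $d$ on $n$ vertices, with $d$ allowed to grow, the best known bounds differ by a factor of $\log s$. We give a zero-error randomized algorithm that makes $O(sd+sd\log(n/d)/\log s)$ queries in expectation, provided that no set of weights sums to zero. This is optimal for polynomially many edges when $d\le n^{1-\epsilon}$ and the hypergraph is sparse, and for all $d\le n/2$ when $s\le d$. In the latter range the counting bound can be too small by a factor of $\log s$. We also determine the cost of limited adaptivity for positive weights. In particular, $\Theta(\log\log s)$ rounds are necessary and sufficient for a polynomial number of queries.

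## I. Introduction

Additive search begins with the coin-weighing problem [1]. A weighing that adds the contributions of $k$ unknown sources acts like one use of a $k$-user adder channel, and it can carry order $\log k$ bits. This gain extends to graphs: a weighted graph with $s$ edges on $n$ vertices can be reconstructed from $O(s\log n/\log s)$ additive queries [2]–[5]. Bshouty and Mazzawi [4] proved the same bound for hypergraphs of any fixed rank.

We study the regime in which the rank $d$ grows with $n$. The problem is equivalent to interpolating an $s$-sparse polynomial of degree $d$ on $\{0,1\}^n$, also known as the sparse Möbius transform. With positive weights, it is equivalent to learning a coverage function exactly.

The fixed-rank argument does not extend to this regime. A uniformly random vertex set contains a given edge with probability $2^{-d}$, and the constants in [4] are at least exponential in $d$. Searching for one edge at a time avoids that loss but yields about one bit per query. Searching for many edges at once is difficult because the edges overlap.

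Algorithms with $O(sn)$ queries for arbitrary rank appear in [6], [7], and randomly located edges are treated in [8]. Chakrabarty and Liao [9] learn hypermatchings with $O(n)$ queries. The best general results are due to Erginbas, Kang, Polito and Ramchandran [10]. For weights without cancellation, they give a deterministic algorithm with $O(sd\log(n/d))$ queries and a lower bound of $\Omega(sd\log(n/d)/\log s)$. They also give a polynomial-query algorithm with $O(d^2\log n)$ rounds and ask whether fewer rounds suffice.

This paper closes the $\log s$ gap in the ranges stated in the abstract, and answers the question on rounds for positive weights. Our main algorithm has two stages. It first identifies the vertices that lie in some edge. It then recovers the edges with $O(d)$ queries each, by a recursion that learns many vertex neighborhoods simultaneously.

The only external result needed is the graph case of [4]. Several techniques are borrowed. Reducing a hypergraph task to graph reconstruction is also the approach of [9]. Our backtracking walk follows Feige, Raghavan, Peleg and Upfal [11]. The few-round algorithm combines disjunct families, as in [10], with the extraction of atoms from moment matrices [12]. The round lower bound hides a nested sequence of random sets, in the manner of [13].

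Logarithms without a subscript have base $\mathrm e$. We write $[n]=\{1,\dots,n\}$. Implied constants are absolute unless a dependence is stated.

Section II defines the model and states the results. Section III proves the converse of Theorem 1, and Section IV proves Theorem 2. Section V proves the achievability of Theorem 1. Section VI concludes.

## II. Query Model and Main Results

**Definition 1.** An *$(n,s,d)$-hypergraph* is a family $E$ of at most $s$ distinct subsets of $V=[n]$, each of size at most $d$, with real weights $w(e)$. It is *cancellation-free* if no nonempty subfamily has total weight zero. The query $W\subseteq V$ returns $\sum_{e\subseteq W}w(e)$.

An algorithm knows $n,s,d$ and must output the edges and their weights. We count only queries, and assume $s\ge2$ and $1\le d\le n$.

Cancellation-freeness is the assumption of [10], and it holds for all positive weights. Some assumption is needed [14]. Indeed, $\prod_{i\in I}(1-x_i)\prod_{i\notin I}x_i$ has only $2^{|I|}$ terms but is nonzero at a single point of the cube.

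### A. The Query Complexity

**Definition 2.** Let $Q(n,s,d)$ be the least worst-case expected number of queries of a randomized algorithm that is always correct on cancellation-free $(n,s,d)$-hypergraphs.

**Theorem 1 (Query complexity).** *For all $n,s,d$,*

$$
Q(n,s,d)=O\!\left(sd+\frac{sd\log(n/d)}{\log s}\right).\tag{1}
$$

*If $d\le n/2$ and $s\le\binom nd^{1/2}$, this bound is tight in the following cases.*

*Case 1) $s\le(n/d)^C$ for a constant $C$. Then $Q=\Theta(sd\log(n/d)/\log s)$, with constants depending on $C$.*

*Case 2) $s\le d$. Then $Q=\Theta(sd+sd\log(n/d)/\log s)$.*

*The lower bounds hold even for unit weights and for algorithms that err with probability $1/3$.*

Informally, the second term of (1) is the cost of locating up to $sd$ relevant vertices, at order $\log s$ bits per query. The first term is the cost of assembling them into edges.

For example, $s=n$ and $d=\lfloor\sqrt n\rfloor$ give $Q=\Theta(n^{3/2})$, improving the upper bound of [10] by a factor of $\log n$. For $d=\lfloor n/2\rfloor$ and $s\le d$, we get $Q=\Theta(sn)$, improving the lower bound by a factor of $\log s$. Thus neither earlier bound is tight in general.

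### B. The Cost of Limited Adaptivity

**Definition 3.** An *$r$-round algorithm* submits $r$ batches of queries, each chosen using only the answers to earlier batches. Let $Q_r(n,s,d)$ be the least worst-case number of queries of such an algorithm that succeeds with probability at least $2/3$ on every $(n,s,d)$-hypergraph with positive weights.

**Theorem 2 (Round–query tradeoff).** *For every $r\ge1$, a deterministic algorithm achieves*

$$
Q_r(n,s,d)\le r\,(s+h+1)^{2\lceil(\log_2s)^{1/r}\rceil+1},\qquad h=O(d^2\log 2n).\tag{2}
$$

*Conversely, let $L=\lfloor(\log_2s)/5\rfloor$. If $d\ge\sqrt s$ and $1\le r\le\log_2L$, then*

$$
\log_2Q_r(n,s,d)\ge L^{1+1/r}/8-1.\tag{3}
$$

If $\sqrt s\le d\le n\le s^{O(1)}$ and $r\le\log_2L$, the two bounds give

$$
Q_r=s^{\Theta((\log s)^{1/r})}\qquad\text{as }s\to\infty.
$$

Taking $r=\lceil\log_2\log_2s\rceil$ in (2) gives polynomially many queries for all parameters with $s\geq3$. By (3), no algorithm with polynomially many queries can use $o(\log\log s)$ rounds in general. Since we may assume $s\le(n+1)^d$, our number of rounds is $O(\log(d\log n))$, compared with $O(d^2\log n)$ in [10].

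## III. Converse of Theorem 1 (Query Complexity)

An always-correct algorithm, stopped at three times its expected cost, errs with probability at most $1/3$. So consider an algorithm with at most $T$ queries and error at most $1/3$. For any finite family of inputs, we can fix its randomness so that it is correct on two thirds of the family.

### A. Converse for Case 1

This is the standard counting bound. Let $N=\binom nd$. The number of unit-weight hypergraphs with exactly $s$ edges of size $d$ is

$$
\binom Ns\ge N^{s/2}\ge(n/d)^{sd/2}.
$$

Each query has at most $s+1$ possible answers, so

$$
T=\Omega\!\left(\frac{sd\log(n/d)}{\log s}\right).\tag{4}
$$

In Case 1 we have $\log s\le C\log(n/d)$, so (4) matches (1).

### B. Converse for Case 2

Bound (4) still applies, and it remains to show $T=\Omega(sd)$. For $s<8$ this follows from (4). For $s\ge8$ we embed clustering with same-cluster queries, whose lower bound is known [15].

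Take disjoint vertex sets $A,P$ of sizes $k=\lceil s/2\rceil\ge4$ and $t=\lceil d/2\rceil$. Their union $U$ has at most $d+1\le n$ vertices. For each map $\kappa:P\to A$, form the classes $C_a=\{a\}\cup\kappa^{-1}(a)$ and the unit-weight edges $U\setminus C_a$. This gives $k^t$ different $(n,s,d)$-hypergraphs.

For a query $W$, put $Z=U\setminus W$. If $Z\ne\emptyset$, the answer is $1$ when $Z$ lies within one class, and $0$ otherwise.

Maintain a partition of $U$, starting from singletons. After each answer $1$, merge the parts that meet $Z$. Omit queries for which $Z$ is empty or lies within one part, since their answers are known. Every remaining answer $1$ reduces the number of parts, which never falls below $k$. A transcript therefore contains at most $t$ ones, and

$$
\sum_{i\le t}\binom Ti\ge\tfrac23k^t.
$$

This forces $T\ge t$. The left side is then at most $(\mathrm eT/t)^t$, so $T\ge kt/5\ge sd/20$. ∎

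## IV. Proof of Theorem 2 (the Round–Query Tradeoff)

### A. Converse of Theorem 2

Let $c=\lfloor L^{1/r}\rfloor\ge2$. Define

$$
z_\ell=c^\ell,\qquad x_\ell=2z_r\,2^{\lfloor L/z_\ell\rfloor}\qquad(0\le\ell\le r),
$$

and $z_{r+1}=x_{r+1}=z_r+1$. Note that $z_r\le L$.

Fix a set $X_0$ of $x_0\le4^L\le d$ vertices. For $0\le\ell\le r$, let $X_{\ell+1}$ be a uniformly random $x_{\ell+1}$-subset of $X_\ell$. Put

$$
\Delta=\{Z:\ Z\subseteq X_\ell\text{ and }|Z|\le z_\ell\text{ for some }0\le\ell\le r+1\}.
$$

This family is closed under taking subsets. Using $(\mathrm ey/z)^z\le\mathrm e^y$, we obtain

$$
|\Delta|\le1+\sum_{\ell=0}^r\Big(\frac{\mathrm ex_\ell}{z_\ell}\Big)^{z_\ell}\le1+(r+1)\,\mathrm e^{2L}2^L\le32^L\le s.
$$

Let $\varepsilon=1/(2x_0)$. For each $C\in\Delta$, include the edge $X_0\setminus C$ with weight

$$
\sum_{Z\in\Delta,\ Z\supseteq C}(-1)^{|Z\setminus C|}\varepsilon^{|Z|}\ \ge\ \varepsilon^{|C|}\big(2-(1+\varepsilon)^{x_0}\big)>0.
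$$

By Möbius inversion, the query $W$ with $Z=X_0\setminus W$ returns $\varepsilon^{|Z|}$ if $Z\in\Delta$, and $0$ otherwise.

Fix the randomness of an $r$-round algorithm with at most $T$ queries. Consider a modified run, stopped after $T$ queries, in which round $t$ answers truthfully when $|Z|\le z_t$ and answers $0$ otherwise. These answers depend only on $X_0,\dots,X_t$ and the queries. By induction, the queries of round $t$ depend only on $X_0,\dots,X_{t-1}$.

A modified answer in round $t$ is wrong only if $|Z|>z_t$ and $Z\subseteq X_{t+1}$. Given $X_0,\dots,X_{t-1}$, the set $X_{t+1}$ is a uniformly random subset of $X_{t-1}$ of its size. The probability of a wrong answer is therefore at most

$$
(x_{t+1}/x_{t-1})^{z_t}\le2^{-Lc/4}.
$$

To verify this inequality for $t<r$, note that

$$
z_t\big(\lfloor L/z_{t-1}\rfloor-\lfloor L/z_{t+1}\rfloor\big)\ge L(c/2-1/c)\ge Lc/4.
$$

For $t=r$, use $x_{r+1}\le2z_r$ and $z_r\lfloor L/z_{r-1}\rfloor\ge Lc/2$.

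The real and modified runs thus differ with probability at most $T2^{-Lc/4}$. The modified output depends only on $X_0,\dots,X_r$. A correct output determines $X_{r+1}$, the unique largest member of $\Delta$, which is conditionally uniform over at least $x_r\ge8$ choices. Hence

$$
\tfrac23\le\tfrac18+T2^{-Lc/4}.
$$

Since $c\ge L^{1/r}/2$, this proves (3). ∎

### B. Achievability of Theorem 2

Choose sets $H_1,\dots,H_h\subseteq V$ such that, whenever $|e|\le d$ and $v\notin e$, some $H_i$ contains $v$ and misses $e$. Random sets of density $1/(d+1)$ and a union bound show that $h=O(d^2\log2n)$ suffices.

For an edge $e$, put $y_i(e)=\mathbf 1\{e\cap H_i=\emptyset\}$. The vector $y(e)$ determines $e$, because $V\setminus e$ is the union of the $H_i$ with $y_i(e)=1$. For $I\subseteq[h]$, regard $y^I=\prod_{i\in I}y_i$ as a function on $E$. Define

$$
\langle\phi,\psi\rangle=\sum_{e\in E}w(e)\phi(e)\psi(e).
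$$

This is an inner product because the weights are positive. The query $V\setminus\bigcup_{i\in I\cup J}H_i$ returns $\langle y^I,y^J\rangle$.

Let $\mathcal P_k=\operatorname{span}\{y^I:|I|\le k\}$. We claim that

$$
\mathcal P_k=\mathbb R^E\qquad\text{whenever }k\ge\log_2s.\tag{5}
$$

Given a nonempty set of edges, repeatedly choose a nonconstant coordinate $y_i$ and keep the smaller side. This isolates one edge by a product of at most $\log_2s$ factors of the form $y_i$ or $1-y_i$. Remove that edge and repeat. The resulting $|E|$ polynomials have a triangular evaluation matrix with unit diagonal, which proves (5).

Let $c=\lceil(\log_2s)^{1/r}\rceil$ and $\mathcal S_1=\{I:|I|\le c\}$. In round $t$, query the Gram matrix of $\{y^I:I\in\mathcal S_t\}$. It reveals every linear relation among these functions. Select a subfamily $\mathcal B_t\subseteq\mathcal S_t$ that indexes a basis of their span, so $|\mathcal B_t|\le s$. Let $\mathcal S_{t+1}$ consist of all unions of $c$ members of $\mathcal B_t$, with repetition allowed.

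A monomial of degree at most $c^{t+1}$ is a product of $c$ monomials of degree at most $c^t$. By induction, the functions indexed by $\mathcal S_t$ span $\mathcal P_{c^t}$. By (5), $\mathcal B_r$ indexes a basis of $\mathbb R^E$.

In round $r$, also query $\langle y^I,y_iy^J\rangle$ for all $I,J\in\mathcal S_r$ and $i\in[h]$. Together with the Gram matrix, these values give the matrix of multiplication by each $y_i$ in the basis $\mathcal B_r$.

The vectors $y(e)$ are distinct. So the joint eigenspaces of these matrices are the lines spanned by indicators of single edges, and the joint eigenvalues are the $y(e)$. This recovers every edge. For a nonzero $\phi$ on the line of $e$, we have $w(e)=\langle\phi,1\rangle^2/\langle\phi,\phi\rangle$. This is computable because $\langle y^I,1\rangle=\langle y^I,y^I\rangle$.

Each round makes at most $(h+1)\max\{s,h+1\}^{2c}$ queries, which proves (2). ∎

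## V. Achievability of Theorem 1 (Query Complexity)

### A. Basic Tests and Two Subroutines

First query $\emptyset$ to find the empty edge, if there is one. Call an edge *live* until it and its weight have been found. Let $E(W)$ be the family of live edges inside $W$. Write $F(W)$ for their total weight and $\operatorname{supp}(W)$ for their union. Subtracting the known edges gives $F(W)$ with one query.

For $j\le3$, define

$$
F(W;Z_1,\dots,Z_j)=\sum_{I\subseteq[j]}(-1)^{|I|}F\Big(W\setminus\bigcup_{i\in I}Z_i\Big).
$$

By inclusion–exclusion, this is the total weight of the edges of $E(W)$ that meet every $Z_i$. It costs at most eight queries. By cancellation-freeness, it is nonzero exactly when such an edge exists. This gives two tests.

- *Direct test.* We have $v\in\operatorname{supp}(W)$ exactly when $F(W;\{v\})\ne0$. So $|W|+1$ queries determine $\operatorname{supp}(W)$.
- *Pair test.* Number the vertices of a set $P$ in binary. Each bit position splits $P$ into $P_0,P_1$. Some edge of $E(W)$ has two vertices in $P$ exactly when $F(W;P_0,P_1)\ne0$ for some position. This takes $O(\log|P|)$ queries. A third argument $A$ restricts the test to edges that meet $A$.

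**Lemma 1 (Bshouty and Mazzawi [4, Theorem 1]).** *For $M,k\ge2$, there is a fixed family of $O(k\log M/\log k)$ additive queries that determines every graph on $M$ vertices with at most $k$ edges and arbitrary nonzero real weights.*

The first subroutine learns many neighborhoods together. Its leading term counts their vertices, however many edges they contain.

**Lemma 2.** *Let $q$ be an integer with $2\le q\le b$, and let $|W|\le db$. Let $A\subseteq\operatorname{supp}(W)$ have at most $b$ vertices, no two in a common edge of $E(W)$. Let $N(a)$ be the union of the edges of $E(W)$ containing $a$. Put $K=\sum_{a\in A}|N(a)|$, and let $g'$ be the number of edges of $E(W)$ that meet $A$. All the sets $N(a)$ can be found without error using*

$$
O\!\left(K\frac{\log b}{\log q}+dq^4\log b+\frac{d\min\{g',b^2\}\log b}{q^2}\right)\tag{6}
$$

*expected queries. The same bound holds for finding $\operatorname{supp}(W)$, with $K=|\operatorname{supp}(W)|$ and $g'=|E(W)|$.*

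The proof is given in Appendix A. The second subroutine selects a part of the hypergraph with substantial, but smaller, support.

**Lemma 3.** *Let $X=\operatorname{supp}(X)$. Let $\theta\ge8d$ be an integer with $10^4\theta\le|X|\le d\,\mathrm e^{\theta/d}$. Using $O(\theta)$ expected queries, one can find without error a set $W\subseteq X$ with*

$$
\theta/2\le|\operatorname{supp}(W)|\le|X|/2.
$$

The proof is given in Appendix B.

### B. Reconstruction with Known Support

**Theorem 3.** *Given $U=\operatorname{supp}(U)\ne\emptyset$, all $g=|E(U)|$ edges of $E(U)$ and their weights can be found without error using $O(dg)$ expected queries. The value of $g$ need not be known.*

We describe a recursive procedure $\mathrm{Solve}(U)$. Put $\beta=\max\{1,|U|/d\}$, so that $g\ge\beta$. Let $\beta_0$ be a sufficiently large absolute constant.

Suppose first that $\beta\le\beta_0$. While $F(U)\ne0$, start from $W=U$ and scan its vertices, deleting each one whose deletion leaves $F(W)\ne0$. The final $W$ is a live edge of weight $F(W)$, which we record. The total cost is $O(\beta_0dg)$.

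For $\beta>\beta_0$, put

$$
\delta=1/100,\qquad q=\lceil\beta^\delta\rceil,\qquad m=q^5.
$$

We choose $\beta_0$ so that

$$
\log\beta\le q,\qquad 8\le m\le2\beta^{1/20},\qquad 2\cdot10^4m\le\beta,\qquad 4m2^{-m}\le\beta^{-2}.\tag{7}
$$

With $b=\beta$, the cost (6) becomes

$$
O\big(K+dm+d\min\{g',\beta^2\}/q\big).\tag{8}
$$

Let $X$ denote the current support of $E(U)$, initially $U$. While $|X|>d\beta/2$, perform the following iteration.

1. *Sampling.* Draw two independent samples, each of $m$ independent uniform vertices of $X$. A sample is *free* if its vertices are distinct and no two lie in a common edge of $E(X)$. Check this with the pair test. If a sample is free, let $A$ be the first free one, and find all $N(a)$ by Lemma 2 with $W=X$.

2. *Star step.* If $A$ exists and every $|N(a)|\le d\beta/2$, process each $a\in A$ in turn. Find $Y=\operatorname{supp}(N(a)\setminus\{a\})$ by the direct test. If $Y\ne\emptyset$, call $\mathrm{Solve}(Y)$, a *side call*. Then call $\mathrm{Solve}(N(a))$, a *star call*.

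3. *Slice step.* If step 2 does not apply, use Lemma 3 with $\theta=dm$ to obtain $W$. Find $Y=\operatorname{supp}(W)$ by Lemma 2, and call $\mathrm{Solve}(Y)$, a *slice call*.

4. *Update.* Apply the direct test to each vertex in the arguments of this iteration's calls. Remove from $X$ those that no longer lie in its support.

When the loop ends, call $\mathrm{Solve}(X)$ if $X\ne\emptyset$. This is the *last call*.

The hypotheses of Lemmas 2 and 3 follow from (7). Each star call is also valid. Since $A$ is free, $a\notin N(a')$ for $a'\ne a$, so earlier calls in the iteration leave all edges through $a$ live. After the side call, these are the only live edges inside $N(a)$, and their support is $N(a)$.

Every recursive argument has size at most $d\beta/2$, and every iteration finds an edge. The procedure therefore terminates with the correct output.

### C. The Cost of the Recursion

Assume $\beta>\beta_0$. Let $U_1,\dots,U_J$ be the arguments of the calls made directly by $\mathrm{Solve}(U)$. Let $T_0$ be the number of queries it makes outside these calls.

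**Lemma 4.** *There are absolute constants $\gamma,C_1$ such that*

$$
\mathsf E[T_0]+\gamma|U|\le\gamma\,\mathsf E\sum_{i=1}^J|U_i|+C_1d\big(\mathsf E[J]+g\beta^{-\delta}\big).\tag{9}
$$

The proof is given in Appendix C. It is essential that $\gamma$ is the same on both sides. This prevents a loss at each level of the recursion.

Let $T(U)$ be the total cost of $\mathrm{Solve}(U)$. We prove by induction on $|U|$ that, for a sufficiently large absolute constant $\Lambda$,

$$
\mathsf E[T(U)]+\gamma|U|\le\Lambda dg\,(2-\beta^{-\delta}).\tag{10}
$$

For $\beta\le\beta_0$, this follows from the bound $O(\beta_0dg)$ and $|U|\le dg$.

Otherwise, let $g_i,\beta_i$ be the parameters of call $i$. Then $\sum_ig_i=g$, $g_i\ge\beta_i\ge1$ and $\beta_i\le\beta/2$. With $\eta=1-2^{-\delta}$,

$$
g_i(\beta_i^{-\delta}-\beta^{-\delta})\ge\eta g_i\beta_i^{-\delta}\ge\frac\eta2(1+g_i\beta^{-\delta}).
$$

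Summing over the calls gives

$$
\sum_ig_i(2-\beta_i^{-\delta})\le g(2-\beta^{-\delta})-\frac\eta2(J+g\beta^{-\delta}).\tag{11}
$$

Apply the induction hypothesis to each call, conditionally on the history at its start, and add (9). By (11), we obtain (10) whenever $\Lambda\ge2C_1/\eta$. This proves Theorem 3. ∎

### D. Reconstruction with Unknown Support

If $n\le sd$, find $U=\operatorname{supp}(V)$ by the direct test.

Otherwise, use Lemma 2 with $b=n/d>s$ and $q=\max\{2,\lfloor s^{1/5}\rfloor\}$. Here $K\le sd$ and $g'\le s$. Each term of (6) is then $O(sd\log(n/d)/\log s)$.

In either case, Theorem 3 finds the remaining edges with $O(sd)$ further queries in expectation. This proves (1) and completes the proof of Theorem 1. ∎

## VI. Conclusion

Once its relevant vertices are known, a cancellation-free hypergraph can be reconstructed with $O(d)$ queries per edge. Adding the cost of identifying those vertices gives the optimal randomized query complexity in both cases of Theorem 1. For positive weights, polynomially many queries can be arranged in $O(\log\log s)$ rounds, and this order is optimal.

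Some questions remain open. Our matching lower bounds do not cover $s$ much larger than both $d$ and every fixed power of $n/d$, although (1) still holds there. We do not know whether (1) can be achieved deterministically. We also do not know whether (2) extends to signed cancellation-free weights, or whether (3) holds for unit weights.

## Appendix A: Proof of Lemma 2

The second assertion reduces to the first. Imagine a dummy vertex $a_0$ lying in every edge, and take $A=\{a_0\}$. In the expressions below, meeting $\{a_0\}$ is then a vacuous condition.

Let $\mathcal C$ be the edges of $E(W)$ that meet $A$. Let $\Gamma$ be the number of pairs of vertices of $W\setminus A$ that lie in a common edge of $\mathcal C$. Then $\Gamma\le d^2\min\{g',b^2\}$.

*Forming blocks.* Split $W\setminus A$ uniformly at random into $B=dq^3$ blocks whose sizes differ by at most one. Each block has at most $b$ vertices. Call a block *simple* if no edge of $\mathcal C$ has two vertices in it. The pair test checks this with $O(\log b)$ queries. Split every nonsimple block at random into two nearly equal halves, and continue until all blocks are simple.

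A uniformly random balanced partition into $t$ parts puts two given vertices together with probability at most $1/t$. So a given pair shares a block after $j$ further splits with probability at most $2^{-j}/B$. The expected number of nonsimple blocks is at most $2\Gamma/B$. The expected total number of blocks is therefore at most $B+4\Gamma/B$.

*Decoding a block.* For a simple block $P$, define a bipartite graph on $A\cup P$ by giving the pair $(a,v)$ the weight $F(W;\{a\},\{v\})$. This weight is nonzero exactly when $v\in N(a)$. Let $k_P$ be the number of nonzero pairs, so that $\sum_Pk_P\le K$.

Each edge of $\mathcal C$ has exactly one vertex in $A$ and at most one in $P$. It therefore contributes to at most one pair. For $S\subseteq A$ and $Z\subseteq P$, the additive query $S\cup Z$ to this graph has the answer $F(W;S,Z)$.

Apply Lemma 1 with the successive guesses $k=q,2q,4q,\dots$. If a guess yields a list of at most $k$ pairs in $A\times P$, query the true weight of each listed pair. Accept if these weights sum to $F(W;A,P)$.

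On acceptance, the edges contributing to unlisted pairs have total weight zero. By cancellation-freeness there are no such edges, so all nonzero pairs have been found. Any guess $k\ge k_P$ is accepted. The block thus costs $O((q+k_P)\log b/\log q)$ queries.

The total expected cost is

$$
O\!\left(K\frac{\log b}{\log q}+\Big(B+\frac\Gamma B\Big)q\log b\right),
$$

which is bounded by (6). ∎

## Appendix B: Proof of Lemma 3

Write $\sigma(W)=|\operatorname{supp}(W)|$. Call $W$ *low* if $\sigma(W)\le\theta$, *high* if $\sigma(W)\ge500\theta$, and *medium* otherwise. The set $X$ is high.

To test $W$, draw a set $R$ containing each vertex independently with probability $1/(100\theta)$. Say that $W$ *passes* if $F(W;R)\ne0$. A low set passes with probability at most $0.01$. A high set fails with probability at most $\mathrm e^{-5}<0.01$.

*The walk.* Maintain a stack, initially containing only $X$. At each step, test the top set $W$ with fresh randomness. If it passes, push $W\setminus Z$, where $Z$ is a uniformly random subset of $W$ of size $\lfloor|W|/(8d)\rfloor$. If it fails, pop it, unless it is the bottom set.

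In a push, each edge survives with probability at least $7/8$. The expected loss of support is thus at most $\sigma(W)/8$. By Markov's inequality, a push from a high set gives a set that is not low with probability at least $3/4$.

The sets that are not low form an initial segment of the stack. Each has more than $8d$ vertices, so a push from it multiplies the size by at most $1-1/(16d)$. Since $|X|\le d\,\mathrm e^{\theta/d}$, there are at most $16\theta$ such sets.

Let $\Phi$ be the number of stack sets that are not low, minus the number that are low. Initially $\Phi=1$, and always $\Phi\le16\theta$. Its expected increment is at least

- $2(0.99)(0.75)-1>0.4$ when the top is high;
- $0.98$ when the top is low;
- $-1$ when the top is medium.

Run $160\theta$ steps, and let $G$ be the expected number that start with a medium top. Then

$$
0.4(160\theta-G)-G\le16\theta,
$$

so $G\ge32\theta$. Let $W$ be the top at the start of a uniformly chosen step. It is medium with probability at least $1/5$.

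*Verification.* Color the vertices of $X$ independently and uniformly with $t=10^4\theta$ colors. Use $O(t)$ queries to find which color classes meet $\operatorname{supp}(W)$. Accept if there are at least $\theta/2$ such classes and their union has at most $|X|/2$ vertices. Every accepted $W$ satisfies the lemma.

Suppose that $W$ is medium. Among $\theta$ fixed support vertices, the expected number of equally colored pairs is at most $\theta^2/(2t)$. So fewer than $\theta/2$ classes are met with probability at most $10^{-4}$. The expected size of the union of the classes met is at most

$$
\sigma(W)+|X|\sigma(W)/t\le|X|/10.
$$

That size exceeds $|X|/2$ with probability at most $1/5$.

Each attempt therefore costs $O(\theta)$ queries and is accepted with probability at least $3/20$. Repeat until an attempt is accepted. ∎

## Appendix C: Proof of Lemma 4

Call a sample *oversized* if it is free and contains a vertex $a$ with $|N(a)|>d\beta/2$. Such a set $N(a)$ contains more than half of $X$, and the other $m-1$ sampled vertices must avoid it. Given the history at the start of an iteration, (7) gives

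$$
\mathsf P\{\text{either sample is oversized}\}\le2m\,2^{1-m}\le\beta^{-2}.\tag{12}
$$

We first bound $T_0$, and then $|U|$.

*Queries outside the calls.* Whether step 2 applies is determined by the samples and the current hypergraph. It does not depend on the randomness used in Lemma 2.

By (8), an iteration with a star step has conditional expected cost $O(K+dm+dg'/q)$, including the direct tests and the update. Here $K$ is the total size of the star-call arguments, and $g'$ is the number of edges found by those calls. The iteration makes at least $m$ calls.

If the selected sample is oversized, the unsuccessful use of Lemma 2 has conditional expected cost $O(d\beta^2)$. By (12), this contributes $O(d)$ per iteration in expectation. There are at most $J$ iterations.

Apart from that contribution, an iteration with a slice step has expected cost $O(dm+\mathsf E|Y|+d\,\mathsf E[g']/q)$, where $g'$ is the number of edges found by its call. Lemma 3 guarantees $dm\le2|Y|$.

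Different calls find disjoint sets of edges. Hence, for absolute constants $\gamma,C_2$,

$$
\mathsf E[T_0]\le\gamma\,\mathsf E\sum_{\text{star, slice}}|U_i|+C_2d\big(\mathsf E[J]+g\beta^{-\delta}\big).\tag{13}
$$

*Size of the support.* We claim that

$$
|U|\le\mathsf E\sum_{\text{side, last}}|U_i|+6d\,\mathsf E[J]+dg\beta^{-\delta}.\tag{14}
$$

If $g\ge\beta^{11/10}$, this is immediate from $|U|=d\beta\le dg\beta^{-1/10}$.

Suppose that $g<\beta^{11/10}$, and condition on the history at the start of an iteration. At most $gd^2$ ordered pairs of vertices of $X$ are equal or share an edge of $E(X)$. A sample therefore fails to be free with probability at most

$$
\binom m2\frac{gd^2}{|X|^2}\le\frac{2m^2g}{\beta^2}\le8\beta^{-4/5}.
$$

By (12), a slice step occurs with probability at most $64\beta^{-8/5}+\beta^{-2}$. This is at most $1/\beta$ for sufficiently large $\beta_0$. Consequently, the iteration makes at least $m/2$ calls in expectation. Its slice step removes at most $d$ vertices from $X$ in expectation, since $|X|\le d\beta$.

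For each $v\in X$, fix an edge $e_v\in E(X)$ containing $v$. Suppose that $v$ leaves $X$ in a star step and lies in no side-call argument of that step. Then $e_v$ was found by a star call, so it meets one of the two samples. This has probability at most $2md/|X|$. The expected number of such vertices is at most $2md$.

Thus, in expectation, at most $2md+d\le3md$ vertices leave $X$ without lying in a side-call argument of the iteration. This is at most $6d$ times the expected number of calls in the iteration. Every vertex of $U$ either leaves $X$ or lies in the argument of the last call. Summing over the at most $g$ iterations proves (14).

The sums in (13) and (14) range over disjoint sets of calls. Adding $\gamma$ times (14) to (13) proves (9). ∎

## References

[1] P. Erdős and A. Rényi, "On two problems of information theory," *Publ. Math. Inst. Hungar. Acad. Sci.*, vol. 8, 1963.

[2] V. Grebinski and G. Kucherov, "Optimal reconstruction of graphs under the additive model," *Algorithmica*, vol. 28, 2000.

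[3] S.-S. Choi and J. H. Kim, "Optimal query complexity bounds for finding graphs," *Proc. STOC*, 2008.

[4] N. H. Bshouty and H. Mazzawi, "Optimal query complexity for reconstructing hypergraphs," *Proc. STACS*, 2010; arXiv:1001.0405.

[5] S.-S. Choi, "Polynomial time optimal query algorithms for finding graphs with arbitrary real weights," *Proc. COLT*, 2013.

[6] D. Chakrabarty and Z. Huang, "Testing coverage functions," *Proc. ICALP*, 2012.

[7] C. Wendler, A. Amrollahi, B. Seifert, A. Krause, and M. Püschel, "Learning set functions that are sparse in non-orthogonal Fourier bases," *Proc. AAAI*, 2021.

[8] J. S. Kang, Y. E. Erginbas, L. Butler, R. Pedarsani, and K. Ramchandran, "Learning to understand: Identifying interactions via the Möbius transform," *Proc. NeurIPS*, 2024.

[9] D. Chakrabarty and H. Liao, "Learning partitions using rank queries," arXiv:2409.13092, 2024.

[10] Y. E. Erginbas, J. S. Kang, E. Polito, and K. Ramchandran, "Adaptive sparse Möbius transforms for learning polynomials," arXiv:2602.06246, 2026.

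[11] U. Feige, P. Raghavan, D. Peleg, and E. Upfal, "Computing with noisy information," *SIAM J. Comput.*, vol. 23, 1994.

[12] D. Henrion and J.-B. Lasserre, "Detecting global optimality and extracting solutions in GloptiPoly," in *Positive Polynomials in Control*, Springer, 2005.

[13] R. M. Karp, E. Upfal, and A. Wigderson, "The complexity of parallel search," *J. Comput. Syst. Sci.*, vol. 36, 1988.

[14] R. M. Roth and G. M. Benedek, "Interpolation and approximation of sparse multivariate polynomials over GF(2)," *SIAM J. Comput.*, vol. 20, 1991.

[15] S. Davidson, S. Khanna, T. Milo, and S. Roy, "Top-k and clustering with noisy comparisons," *ACM Trans. Database Syst.*, vol. 39, 2014.
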